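\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,threeparttable}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}

\newcommand{\E}{{\rm E}}
\newcommand{\Prob}{{\rm P}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\xb}{\overline{x}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{\large Removing the Bias of Least Squares by Design: Exactly Unbiased
Randomization for Cluster Trials and Regression Adjustment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized trials are usually analyzed by least squares, but randomization does
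not make least squares unbiased. The difference in means is biased when clusters
of unequal size are randomized, and regression adjustment is biased even when
individuals are randomized. Existing exact remedies replace the estimator. We ask
whether one can keep the estimator and change the randomization instead. We first
prove that standard designs fail. We then characterize every design under which
the difference in means is unbiased for all potential outcomes, and prove that
such a design exists for a trial with $K$ arms if and only if no cluster holds
more than a fraction $1/K$ of the units. For two arms we give an explicit design,
which requires only coin flips and the solution of one scalar equation. Finally,
we prove that the fully interacted regression estimator can also be made exactly
unbiased by design. With $J$ clusters of comparable size and leverage, the number
of covariates may be of order $J^{2/3}$. When it is $o(J^{1/2})$, our designs have
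the same first-order variance as complete randomization.
\end{abstract}

\section{Introduction}

Investigators in education, public health and development often assign whole
schools, clinics or villages to treatment. The data from these cluster randomized
trials (CRTs) are commonly analyzed by regressing individual outcomes on a
treatment indicator, with or without baseline covariates. Least squares is
familiar, it is unaffected by the origin of the outcome scale, and it is easy to
specify in a protocol. It is also natural to expect that random assignment makes
it unbiased.

The evaluation of Mexico's universal health insurance program shows why this
expectation is wrong \citep{imai2009}. Geographic areas were matched into pairs,
and one area in each pair was assigned to the program. The areas differed in
population, so the number of treated residents depended on the coin flips. In
such a trial the mean outcome among treated residents is a ratio of two random
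totals, and its expectation is not the mean that would be seen if everyone were
treated. \citet{middleton2008} studied this bias in CRTs. \citet{freedman2008}
showed that covariate adjustment creates a similar bias in individually
randomized trials. \citet{lin2013} answered Freedman's criticisms of precision
and standard errors by using interactions and sandwich variances, but the
interacted estimator remains biased in finite samples.

The literature has responded in two ways. One is to show that the bias is
negligible in large trials \citep{lin2013,lei2021,su2021}. The other is to use a
different estimator \citep{middleton2015,wu2018,chang2024}. Survey statisticians
have long had a third option. \citet{lahiri1951} and \citet{midzuno1952} made the
ratio estimator exactly unbiased by changing how the sample is drawn, and
\citet{singh1980} did the same for the regression estimator. These schemes do not
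carry over to trials. A trial draws two samples at once, each the complement of
the other, and the same distribution has to work for both. To our knowledge, it
has not been determined when such a distribution exists.

Here we answer this question completely for the difference in means, and we give
a positive answer for regression adjustment when no cluster is too influential.
We begin by reviewing the two estimators and the extant methods for removing
their bias. Next, we show that the designs in common use cannot make the
difference in means unbiased, apart from cases of exact balance. We then
characterize the unbiased designs, determine when they exist, and construct one
that is simple to run. Last, we extend the construction to regression adjustment
and show that it has no first-order cost in variance. All proofs are in the
appendix.

\section{Review of Cluster Randomized Trials and Least Squares}

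\subsection{Notation}

The trial has $J$ clusters. Cluster $j$ contains $n_j$ of the $n$ units, its
share is $w_j=n_j/n$, and the largest share is $w_*=\max_j w_j$. An individually
randomized trial is the case $n_j=1$. Write $Z_j=1$ if cluster $j$ is assigned to
treatment and $Z_j=0$ otherwise, and collect the assignments in $\mathbf Z$. To
handle the arms $k=0,1$ together, put $Z_{j1}=Z_j$ and $Z_{j0}=1-Z_j$. The
fraction of units assigned to treatment is $W=\sum_j w_jZ_j$.

Unit $i$ of cluster $j$ has potential outcome $Y_{ji}^{(k)}$ if its cluster is
assigned to arm $k$ \citep{neyman1923,rubin1974}, and observed outcome $Y_{ji}$.
The cluster averages of these quantities are $\Yb_j^{(k)}$ and $\Yb_j$.

Each cluster also has a covariate vector $x_j\in\reals^p$ whose first entry is
one. We assume that the covariates are not collinear. Fitted values do not change
under an invertible linear transformation of the covariates, so we center and
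scale them to satisfy
\begin{equation}\label{eq:standard}
\sum_{j=1}^J w_jx_jx_j^\top=I .
\end{equation}
The mean $\xb=\sum_jw_jx_j$ is then the first coordinate vector, so $|\xb|=1$ and
$x_j^\top\xb=1$. We let $L=\max_j|x_j|$ and note that $L^2\ge p\ge1$. The Gram
matrix of arm $k$ is $A_k=\sum_jZ_{jk}w_jx_jx_j^\top$.

\subsection{Assumptions}

We make no modeling assumptions about the outcomes. All randomness comes from the
assignment.

\begin{assumption}[Fixed Potential Outcomes]\label{a1}
The potential outcomes are arbitrary fixed numbers, and
$Y_{ji}=Y_{ji}^{(Z_j)}$.
\end{assumption}

\begin{assumption}[Known Design]\label{a2}
The investigator draws $\mathbf Z$ from a distribution, called the design, that
depends only on the cluster sizes and covariates. Both $A_0$ and $A_1$ are
invertible for every assignment with positive probability.
\end{assumption}

Assumption \ref{a1} permits interference within clusters and any pattern of
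effect heterogeneity, including effects that vary with cluster size. Assumption
\ref{a2} requires the sizes and covariates to be recorded before randomization,
as they are when a trial starts from a roster or baseline survey. When $p=1$, its
second part says only that neither arm is empty. Both assumptions are in force
throughout.

\subsection{The Average Treatment Effect and Unbiased Designs}

The estimand is the average treatment effect over units,
\[
\tau=\frac1n\sum_{j=1}^J\sum_{i=1}^{n_j}\big(Y_{ji}^{(1)}-Y_{ji}^{(0)}\big)
=\sum_{j=1}^Jw_j\big(\Yb_j^{(1)}-\Yb_j^{(0)}\big).
\]
The estimator of \citet{lin2013} regresses $Y_{ji}$ on $x_j$ separately in each
arm and contrasts the fitted values at $\xb$:
\[
\widehat\tau=\xb^\top(\widehat\beta_1-\widehat\beta_0),\qquad
\widehat\beta_k=A_k^{-1}\sum_{j=1}^JZ_{jk}w_jx_j\Yb_j .
\]
When $p=1$, we have $A_1=W$ and $A_0=1-W$, and $\widehat\tau$ is the ordinary
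difference in means between treated and control units.

We call a design \emph{unbiased} if $\E[\widehat\tau]=\tau$ for every set of
potential outcomes. Both sides are linear in the $\Yb_j^{(k)}$. Comparing
coefficients shows that a design is unbiased if and only if
\begin{equation}\label{eq:unb}
\E\big[Z_{jk}\,x_j^\top A_k^{-1}\xb\big]=1
\qquad\text{for all } j \text{ and } k=0,1.
\end{equation}
For the difference in means, this condition reads
\begin{equation}\label{eq:unbdm}
\E\left[\frac{Z_j}{W}\right]=\E\left[\frac{1-Z_j}{1-W}\right]=1
\qquad\text{for all } j.
\end{equation}

\section{Review of Extant Methods for Removing Bias}

\subsection{Methods That Change the Estimator}

The Horvitz--Thompson estimator replaces the random denominators $W$ and $1-W$ by
assignment probabilities. It is unbiased, but with unequal clusters its value
changes when a constant is added to every outcome. \citet{middleton2015} develop
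unbiased difference estimators that address this defect. For covariate
adjustment, \citet{wu2018} obtain unbiasedness from leave-one-out predictions,
and \citet{chang2024} subtract an exactly unbiased estimate of the bias from the
regression estimator. In each case, the number that is reported is no longer the
least squares estimate.

\subsection{Methods That Change the Design}

Pair matching \citep{imai2009} and rerandomization \citep{morgan2012} can make
the arms similar in size and covariates. This reduces the variation in $A_k$, but
in general it does not eliminate it.

The sampling scheme of \citet{midzuno1952} selects a set of $m$ clusters with
probability proportional to its total size. The factor $W$ in the selection
probability cancels the denominator of the treated mean, so the first equation in
\eqref{eq:unbdm} holds. Likewise, selection with probability proportional to
$\det A_1$ makes $\widehat\beta_1$ unbiased \citep{singh1980,derezinski2018}.
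These results give no guarantee for the clusters that are left over, and in a
trial those clusters form the control arm.

\section{Properties of Extant Designs}

Nearly all designs in use either fix the number of treated clusters or assign
clusters by independent coin flips. Proposition \ref{prop:extant} shows that both
features conflict with unbiasedness.

\begin{proposition}\label{prop:extant}
Consider the difference in means.
\begin{enumerate}
\item A design that always treats exactly $m$ clusters is unbiased if and only if
$W=m/J$ with probability one and $\Prob(Z_j=1)=m/J$ for all $j$.
\item Suppose that $n_j\ne n_l$ and $\Prob(Z_j\ne Z_l)>0$. If, given
$Z_j\ne Z_l$, the assignment $Z_j$ is independent of the assignments of the other
$J-2$ clusters, then the design is not unbiased.
\end{enumerate}
\end{proposition}

The first part applies to every design with a fixed number of treated clusters,
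including matched pairs, rerandomization and the Midzuno scheme. It requires the
treated arm to contain exactly $nm/J$ units. If $n$ and $J$ have no common
factor, for example, then no such design is unbiased for any $m$. The second part
covers independent assignment with arbitrary probabilities in $(0,1)$, redrawn if
an arm is empty. It also covers complete randomization within strata, as soon as
one stratum contains clusters of two different sizes.

Table \ref{tab:example} illustrates the problem with three clusters of sizes 20,
40 and 40. If one cluster is treated at random, the small cluster has expected
weight $1/3$ in the treated mean and $2/9$ in the control mean. Suppose that the
treatment has no effect, and that the outcome is one in the small cluster and
zero elsewhere. The expected estimate is then $1/9$. Fair coins treat the two
arms alike, but they overweight the small cluster in both. The Midzuno scheme
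repairs the treated arm only.

\begin{table}[ht]
\centering
\begin{threeparttable}
\caption{Expected weight of each cluster in the two arm means, $J=3$.}
\label{tab:example}
\begin{tabular}{lcccccc}
\toprule
&\multicolumn{3}{c}{Treated mean}&\multicolumn{3}{c}{Control mean}\\
Cluster size $n_j$&20&40&40&20&40&40\\
\midrule
Target weight $w_j$&0.200&0.400&0.400&0.200&0.400&0.400\\
\midrule
Complete randomization, $m=1$&0.333&0.333&0.333&0.222&0.389&0.389\\
Fair coins&0.278&0.361&0.361&0.278&0.361&0.361\\
Midzuno scheme, $m=1$&0.200&0.400&0.400&0.267&0.367&0.367\\
Unbiased design&0.200&0.400&0.400&0.200&0.400&0.400\\
\bottomrule
\end{tabular}
\begin{tablenotes}[para]
\small Note: Fair coins are redrawn if an arm is empty. The last design picks one
cluster with probabilities $0.10$, $0.45$ and $0.45$ and places it alone in an
arm chosen by a fair coin.
\end{tablenotes}
\end{threeparttable}
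\end{table}

The last row shows that the bias can nevertheless be removed. Its probabilities
are proportional to $w_j(1-w_j)/(1-2w_j)$, which are the first-draw probabilities
in the sampling method of \citet{brewer1963}. Placing one cluster alone in an arm
would be useless in a large trial, so we turn to the full class of unbiased
designs.

\section{An Exactly Unbiased Approach}

\subsection{The Difference in Means}

Multiplying the difference in means by $W(1-W)$ clears both denominators and
leaves a quadratic polynomial in $\mathbf Z$. If this factor is built into the
design, unbiasedness becomes a condition on first and second moments. Let $Q$ be
any distribution on $\{0,1\}^J$ with $\E_Q[W(1-W)]>0$. We define the
\emph{tilt} of $Q$ to be the design
\begin{equation}\label{eq:tilt}
\Prob(\mathbf Z=\mathbf z)=
\frac{W(\mathbf z)\{1-W(\mathbf z)\}\,Q(\mathbf z)}{\E_Q[W(1-W)]}.
\end{equation}

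\begin{proposition}\label{prop:char}
Every design is the tilt of some $Q$. The tilt of $Q$ is unbiased for the
difference in means if and only if neither $\E_Q[Z_j]$ nor $\Cov_Q(Z_j,W)$
depends on $j$.
\end{proposition}

Tilting alone is not enough. \citet{kang2018} clear the same denominators in
two-stage least squares, and find that under complete randomization the weight of
cluster $j$ acquires an extra factor $n-n_j$. In the terms of Proposition
\ref{prop:char}, a large cluster covaries more strongly with $W$ than a small one
does. An unbiased design has to offset this through correlation between clusters.

The next result says exactly when this can be done. We state it for a trial with
$K\ge2$ nonempty arms, where a design is called unbiased if the mean outcome of
the units in each arm is unbiased for the corresponding population mean. For
$K=2$ this is condition \eqref{eq:unbdm}.

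\begin{proposition}\label{prop:exist}
An unbiased design with $K$ arms exists if and only if $w_*\le1/K$.
\end{proposition}

The only obstacle is therefore a cluster that exceeds an equal share of the trial
by itself. The same criterion settles the case of a saturated regression, with
any number of strata.

\begin{corollary}\label{cor:strata}
Suppose that there are two arms and that the covariates span exactly the
indicators of a partition of the clusters into strata. An unbiased design exists
if and only if no cluster holds more than half of the units in its stratum.
\end{corollary}

We now construct an unbiased two-arm design that is suitable for practice. Fix a
target treated fraction $\theta\in(0,1)$ and probabilities
$\rho_1,\ldots,\rho_J$. The \emph{common coin design} has three steps.
\begin{enumerate}
\item Flip a common coin $B$ with $\Prob(B=1)=\theta$.
\item Independently for each cluster, set $Z_j=B$ with probability $\rho_j$.
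Otherwise draw $Z_j$ from a fresh coin with success probability $\theta$.
\item Accept the assignment with probability $4W(1-W)$. If it is rejected, return
to step 1.
\end{enumerate}
The first two steps are the device of \citet{lunn1998} for generating correlated
binary variables. The third step carries out the tilt. It remains to choose the
$\rho_j$.

\begin{proposition}\label{prop:coin}
Let $\delta\in(0,1)$ satisfy $w_*\le\delta^2$ and $w_*<\delta/(1+\delta)$. There
is a unique $\kappa\in[\delta^2,\ \delta^2+w_*(1-\delta^2)]$ such that the numbers
\begin{equation}\label{eq:rho}
\rho_j=\frac{2(\kappa-w_j)}{\delta+\sqrt{\delta^2-4w_j(\kappa-w_j)}}
\end{equation}
satisfy $\sum_jw_j\rho_j=\delta$. These numbers lie in $[0,1)$. For every
$\theta$, the resulting common coin design is unbiased for the difference in
means, and each draw is accepted with probability
$4\theta(1-\theta)(1-\kappa)$.
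\end{proposition}

A valid $\delta$ exists whenever $w_*<1/2$, and $\kappa$ can be found by
bisection. The parameter $\delta$ is the expected fraction of units that follow
the common coin in step 2. As an example, take 50 clusters of size 20 and 50 of
size 60, with $\theta=1/2$ and $\delta=0.2$. Then $\rho_j\approx0.237$ for the
small clusters, $\rho_j\approx0.188$ for the large clusters, and about 95\% of
draws are accepted. Small clusters follow the common coin slightly more often,
which raises their covariance with $W$ to that of the large clusters.

\subsection{Regression Adjustment}

Given $B=b$, step 2 assigns clusters independently with probabilities close to
\[
\theta_b=\theta+\delta(b-\theta),\qquad b=0,1.
\]
This structure extends to regression. Each cluster has two assignment
probabilities, one for each value of $B$, and it has two equations to satisfy in
\eqref{eq:unb}. Because $\theta_0\ne\theta_1$, the two probabilities affect the
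two arms in different proportions, and so both equations can be solved.

Formally, let $\gamma=\min(\theta,1-\theta)/4$, and let $\G$ be the set of
assignments for which all eigenvalues of $A_0$ and $A_1$ are at least $\gamma$.
Given probabilities $\pi_{jb}$, the \emph{regression design} flips the common
coin $B$ and treats the clusters independently with probabilities $\pi_{jB}$. It
repeats both steps until $\mathbf Z\in\G$.

\begin{proposition}\label{prop:reg}
For each $\theta\in(0,1)$ there are positive constants $c_\theta$ and $C_\theta$
with the following property. If $0<\delta\le1/4$ and
\begin{equation}\label{eq:cond}
L^3w_*\le c_\theta\delta^2,
\end{equation}
then there are probabilities $\pi_{jb}$, with
$|\pi_{jb}-\theta_b|\le C_\theta L^2w_*/\delta$, for which the regression design
is unbiased.
\end{proposition}

Proposition \ref{prop:reg} is a finite sample result, and its constants do not
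depend on $p$ or $J$. It does not require the linear model to be even
approximately correct. If cluster sizes and leverages are comparable, so that
$w_*=O(1/J)$ and $L^2=O(p)$, then \eqref{eq:cond} with $\delta=1/4$ allows $p$ to
be as large as a small multiple of $J^{2/3}$. Taking $n_j=1$ shows that, in this
range, the bias identified by \citet{freedman2008} can be removed from the
interacted estimator through the assignment alone.

Since the designs do not depend on the outcome, they are unbiased for all
outcomes at once. This has a useful consequence for trials with noncompliance,
where the instrumental variables estimator is the ratio of the estimate
$\widehat\tau_Y$ for the outcome to the estimate $\widehat\tau_D$ for treatment
receipt.

\begin{corollary}\label{cor:iv}
Suppose that treatment receipt is binary, that there is at least one complier,
and that monotonicity and the exclusion restriction hold \citep{angrist1996}.
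Under any unbiased design, $\E[\widehat\tau_Y]/\E[\widehat\tau_D]$ equals the
average effect among compliers.
\end{corollary}

The ratio $\widehat\tau_Y/\widehat\tau_D$ itself need not be unbiased. The
corollary says that its estimating equation has mean zero at the correct
estimand, however the complier effects vary with cluster size.

\subsection{Growing Population}

Unbiasedness would be of little value if it were bought with a large increase in
variance. Let
\[
e_{jk}=\Yb_j^{(k)}-x_j^\top\beta_k,\qquad \beta_k=\sum_{j=1}^Jw_jx_j\Yb_j^{(k)},
\]
be the residuals from the population regressions, and define
\[
g_j=\frac{e_{j1}}{\theta}+\frac{e_{j0}}{1-\theta},\qquad
\sigma^2=\theta(1-\theta)\sum_{j=1}^Jw_j^2g_j^2,\qquad
s^2=\sum_{j=1}^Jw_j(e_{j1}^2+e_{j0}^2).
\]
Under complete randomization of $\theta J$ clusters, the usual linear
approximation to $\widehat\tau-\tau$ is $\sum_j(Z_j-\theta)w_jg_j$, and its
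variance is $\sigma^2J/(J-1)$. Thus $\sigma^2$ is the benchmark for our designs.

\begin{proposition}\label{prop:eff}
Fix $\theta$ and take $\delta=Lw_*^{1/4}$. If $\delta$ is below a constant that
depends only on $\theta$, then Proposition \ref{prop:reg} applies, and so does
Proposition \ref{prop:coin} when $p=1$. Under either design,
\[
\big|\Var(\widehat\tau)^{1/2}-\sigma\big|\le C\delta\,w_*^{1/2}s ,
\]
where $C$ depends only on $\theta$. Along any sequence of populations with
$\delta w_*^{1/2}s/\sigma\to0$ and $\max_jw_j|g_j|/\sigma\to0$,
\[
\frac{\Var(\widehat\tau)}{\sigma^2}\to1
\qquad\text{and}\qquad
\frac{\widehat\tau-\tau}{\sigma}\to N(0,1)\ \text{ in distribution}.
\]
\end{proposition}

To interpret the first condition, suppose that $\sigma^2$ is at least of order
$s^2/J$. For the difference in means, it then holds if $w_*=o(J^{-2/3})$, so the
largest cluster may be much larger than the average one. With comparable sizes
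and leverages, it holds if $p=o(J^{1/2})$. This is also the range in which
\citet{lei2021} establish asymptotic normality of the uncorrected estimator under
complete randomization. The second condition says that no single cluster
dominates the variance.

\section{Discussion}

The finite sample bias of least squares in randomized trials is usually regarded
as a property of the estimator. Our results show that it depends just as much on
the design. The difference in means can be made exactly unbiased whenever no
cluster holds a majority of the units, and the interacted regression estimator
can be made exactly unbiased under condition \eqref{eq:cond}. In both cases the
estimate is computed in the usual way. Because the design is known, randomization
tests of sharp null hypotheses also remain exact when they are run with that
design.

The practical cost is that the number of treated clusters is random. Proposition
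\ref{prop:extant} shows that this cannot be avoided for the difference in means
unless the sizes can be balanced exactly. Proposition \ref{prop:eff} shows that
the effect on variance vanishes to first order, but we do not claim that mean
squared error is reduced in small trials.

Our results for regression are less complete than those for the difference in
means. The probabilities in Proposition \ref{prop:reg} come from a fixed point
theorem, and we have not given an efficient algorithm for them. Condition
\eqref{eq:cond} is sufficient, and Corollary \ref{cor:strata} shows that it is
not necessary. Finally, in a CRT the result covers covariates measured at the
cluster level, including cluster averages of individual covariates, but not
regressors that vary within clusters.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:extant}}

For part 1, suppose that the design is unbiased. Summing \eqref{eq:unbdm} over
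$j$ gives
\[
\E[1/W]=J/m,\qquad \E[1/(1-W)]=J/(J-m).
\]
Jensen's inequality gives $\E[W]\ge m/J$ and $1-\E[W]\ge1-m/J$. Both are
therefore equalities. Since $1/x$ is strictly convex, $W=m/J$ with probability
one. Then \eqref{eq:unbdm} says that $\Prob(Z_j=1)=m/J$. The converse is
immediate from \eqref{eq:unbdm}.

For part 2, say $w_j>w_l$, and suppose that the design is unbiased. Work
conditionally on $Z_j\ne Z_l$. Let $a$ be the conditional probability that
$Z_j=1$, and let $R_k$ be the total share of the other clusters in arm $k$.
Subtract the equations \eqref{eq:unbdm} for $l$ from those for $j$. Assignments
with $Z_j=Z_l$ cancel, and conditional independence gives
\[
a\,\E\Big[\frac1{R_1+w_j}\Big]=(1-a)\,\E\Big[\frac1{R_1+w_l}\Big],\qquad
(1-a)\,\E\Big[\frac1{R_0+w_j}\Big]=a\,\E\Big[\frac1{R_0+w_l}\Big].
\]
As $w_j>w_l$, the first equation forces $a>1/2$ and the second forces $a<1/2$.
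\qed

\subsection{Proof of Proposition \ref{prop:char}}

Any design has $0<W<1$ on its support, so it is the tilt of the distribution
proportional to $\Prob(\mathbf Z=\mathbf z)/[W(\mathbf z)\{1-W(\mathbf z)\}]$.

Now let $Q$ be given, and put $N=\E_Q[W(1-W)]$. Both $Z_j(1-W)$ and $(1-Z_j)W$
vanish when an arm is empty. Hence, under the tilt,
\[
\E\Big[\frac{Z_j}{W}\Big]=\frac{\E_Q[Z_j]-\E_Q[Z_jW]}{N},\qquad
\E\Big[\frac{1-Z_j}{1-W}\Big]=\frac{\E_Q[W]-\E_Q[Z_jW]}{N}.
\]
The average of either numerator over $j$, with weights $w_j$, is $N$. So
\eqref{eq:unbdm} holds if and only if both numerators are constant in $j$. This
is equivalent to $\E_Q[Z_j]$ and $\E_Q[Z_jW]$ being constant in $j$, which is
equivalent to the stated condition. \qed

\subsection{Proofs of Proposition \ref{prop:exist} and Corollary \ref{cor:strata}}

For a partition $\mathcal S$ of the clusters into $K$ nonempty groups, let
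$\omega_j(\mathcal S)$ be the reciprocal of the total share of the group that
contains $j$. As in \eqref{eq:unbdm}, a design is unbiased if and only if
$\E[\omega_j\,1\{j\text{ is in arm }k\}]=1$ for all $j$ and $k$. Summing over $k$
gives $\E[\omega_j]=K$. Since $\omega_j\le1/w_j$, it is necessary that
$w_j\le1/K$.

Conversely, suppose that $w_*\le1/K$, so that $J\ge K$. It suffices to find a
random partition with $\E[\omega_j]=K$ for all $j$, because matching its groups
to the arms uniformly at random then gives an unbiased design. If there is no
such random partition, the vector $(K,\ldots,K)$ lies outside the convex hull of
the finitely many vectors $\omega(\mathcal S)$. By separation, there is
$y\in\reals^J$ such that
\begin{equation}\label{eq:sep}
\sum_{j=1}^Jw_jy_j\{\omega_j(\mathcal S)-K\}<0\qquad\text{for every }\mathcal S.
\end{equation}
We have $\sum_jw_j\omega_j(\mathcal S)=K$, so adding a constant to $y$ does not
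change the left side. We may therefore assume that $y_1\ge\cdots\ge y_J$ and
$y_{K-1}=0$.

Let $\mathcal S$ consist of the singletons $\{1\},\ldots,\{K-1\}$ and one group
holding all remaining clusters. For $j<K$ we have $y_j\ge0$ and
$\omega_j=1/w_j\ge K$. The last group has share at least $1/K$, so for $j\ge K$
we have $y_j\le0$ and $\omega_j\le K$. Every term in \eqref{eq:sep} is then
nonnegative, which is a contradiction. This proves the proposition.

In the setting of the corollary, $\widehat\tau$ is the average of the
within-stratum differences in means, weighted by stratum size. Potential outcomes
can be varied in one stratum at a time. A design is therefore unbiased if and
only if its restriction to each stratum is unbiased for the difference in means
in that stratum. Necessity follows from the proposition with $K=2$. Sufficiency
follows by running unbiased designs independently in the strata. \qed

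\subsection{Proof of Proposition \ref{prop:coin}}

Let $\mathcal I=[\delta^2,\ \delta^2+w_*(1-\delta^2)]$, and define the concave
quadratic
\[
f_j(\rho)=w_j+\rho(\delta-w_j\rho).
\]
For $\kappa\in\mathcal I$, the two conditions on $\delta$ give
$f_j(0)=w_j\le\kappa<\delta=f_j(1)$. Thus $f_j(\rho)=\kappa$ has exactly one root
in $[0,1)$. It is the smaller root, it is given by \eqref{eq:rho}, and it is
continuous and strictly increasing in $\kappa$.

The value $f_j(\delta)=\delta^2+w_j(1-\delta^2)$ lies in $\mathcal I$, and at this
value of $\kappa$ the root is $\delta$. So all $\rho_j\le\delta$ at the left end
of $\mathcal I$, and all $\rho_j\ge\delta$ at the right end. Exactly one $\kappa$
therefore gives $\sum_jw_j\rho_j=\delta$.

Let $Q$ be the distribution produced by steps 1 and 2, and put
$v=\theta(1-\theta)$. Then $\E_Q[Z_j]=\theta$, and
$\Cov_Q(Z_j,Z_l)=v\rho_j\rho_l$ for $j\ne l$. Hence
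\[
\Cov_Q(Z_j,W)=v\Big(w_j+\rho_j\sum_{l\ne j}w_l\rho_l\Big)=vf_j(\rho_j)=v\kappa .
\]
It follows that $\Var_Q(W)=v\kappa$ and $\E_Q[4W(1-W)]=4v(1-\kappa)>0$. The
accepted assignment has distribution \eqref{eq:tilt}, which is unbiased by
Proposition \ref{prop:char}. \qed

\medskip
We record a bound for later use. Both $f_j(\rho_j)$ and $f_j(\delta)$ lie in
$\mathcal I$, which has length at most $w_*$, and
$f_j(\rho_j)-f_j(\delta)=(\rho_j-\delta)\{\delta-w_j(\rho_j+\delta)\}$. If
$\delta\le1/4$, the last factor is at least $\delta-2\delta^2\ge\delta/2$. Given
$B=b$, step 2 treats the clusters independently with probabilities
$\pi_{jb}=\theta+\rho_j(b-\theta)$, and so
\begin{equation}\label{eq:coinclose}
|\pi_{jb}-\theta_b|\le|\rho_j-\delta|\le2w_*/\delta .
\end{equation}

\subsection{Proofs of Proposition \ref{prop:reg} and Corollary \ref{cor:iv}}

From here on, $C$ denotes a constant that depends only on $\theta$ and may change
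from line to line. Put $h=L^2w_*$, so that $w_j|x_j|^2\le h$ for all $j$. Let
$t_{b1}=\theta_b$ and $t_{b0}=1-\theta_b$. Since $\delta\le1/4$, all
$t_{bk}\ge3\gamma$.

Write $\pi_{jb}=\theta_b+d_{jb}$. Let $Q_b$ denote independent assignment with
these probabilities, with expectation $\E_b$. Let $Q=\lambda_0Q_0+\lambda_1Q_1$,
where $\lambda_1=\theta$ and $\lambda_0=1-\theta$. The regression design is $Q$
conditioned on $\G$. Define
\[
U_{jk}=x_j^\top A_k^{-1}\xb\ \text{ on }\G,\qquad U_{jk}=0\ \text{ off }\G,
\]
and note that $|U_{jk}|\le L/\gamma$.

We use the matrix Hoeffding inequality \citep[Theorem 1.3]{tropp2012}. Let $X_j$
be independent symmetric $p\times p$ random matrices with mean zero, and suppose
that $X_j^2\preceq H_j^2$ for fixed symmetric $H_j$. Then, for $u\ge0$, the
largest eigenvalue of $\sum_jX_j$ is at least $u$ with probability at most
$p\exp\{-u^2/(8\|\sum_jH_j^2\|)\}$.

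\begin{lemma}\label{lem:main}
Suppose that $Lh\le\gamma/2$ and that $|d_{jb}|\le r\le\gamma$ for all $j$ and
$b$. Then $Q_b(\G^c)\le Ch^3$, and for all $j$, $k$ and $b$,
\begin{align}
|\E_b[U_{jk}]-1/t_{bk}|&\le CL(r+h),\label{eq:mean}\\
|\Cov_b(Z_j,U_{jk})|&\le Ch\{1+L(r+h)\}.\label{eq:cov}
\end{align}
\end{lemma}

\begin{proof}
Let $\G'\subset\G$ be the event that $A_k\succeq(3\gamma/2)I$ for both $k$. By
\eqref{eq:standard}, $\E_b[A_k]\succeq(t_{bk}-r)I\succeq2\gamma I$ and
$\sum_j(w_jx_jx_j^\top)^2\preceq hI$. Apply the matrix Hoeffding inequality to
$\E_b[A_k]-A_k$ with $u=\gamma/2$. Since $p\le L^2\le h^{-2}$, this gives
\begin{equation}\label{eq:bad}
Q_b(\G'^{\,c})\le2p\exp\{-\gamma^2/(32h)\}\le Ch^3 .
\end{equation}

Fix $j$, $k$ and $b$. Write $t=t_{bk}$ and
\[
\Delta=A_k-tI=\pm\sum_l(Z_l-\theta_b)w_lx_lx_l^\top .
\]
By \eqref{eq:standard}, $\|\Delta\|\le1$ and $\|\E_b[\Delta]\|\le r$. For any
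fixed vector $u$, independence gives
\begin{equation}\label{eq:second}
\E_b|\Delta u|^2\le r^2|u|^2+\sum_lw_l^2|x_l|^2(x_l^\top u)^2\le(r^2+h)|u|^2 .
\end{equation}
Since $x_l^\top\xb=1$, the scalar $x_j^\top\Delta\xb$ has variance at most
$\sum_lw_l^2(x_j^\top x_l)^2\le h$. Its mean is at most $Lr$ in absolute value.

On $\G$ we have the identity
$A_k^{-1}=I/t-\Delta/t^2+\Delta A_k^{-1}\Delta/t^2$. Therefore
\[
V=U_{jk}-\frac1t+\frac{x_j^\top\Delta\xb}{t^2}
\]
satisfies $|V|\le C|\Delta x_j||\Delta\xb|$ on $\G$, while $|V|\le CL$ off $\G$.
By the Cauchy--Schwarz inequality, \eqref{eq:bad} and \eqref{eq:second}, we have
$\E_b|V|\le CL(r+h)$. Together with the bounds on $x_j^\top\Delta\xb$, this
proves \eqref{eq:mean} and also shows that
\begin{equation}\label{eq:abs}
\E_b|U_{jk}|\le C\{1+L(r+h)\}.
\end{equation}

Finally, let $A_k'$ and $U_{jk}'$ be the values of $A_k$ and $U_{jk}$ after $Z_j$
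is replaced by $1-Z_j$. Conditioning on the other assignments gives
$|\Cov_b(Z_j,U_{jk})|\le\E_b|U_{jk}-U_{jk}'|$. The replacement changes each Gram
matrix by $\pm w_jx_jx_j^\top$, which has norm at most $h\le\gamma/2$. So on
$\G'$ both assignments belong to $\G$. The identity
$A_k'^{-1}-A_k^{-1}=A_k'^{-1}(A_k-A_k')A_k^{-1}$ then gives
\[
|U_{jk}'-U_{jk}|=w_j\,(x_j^\top A_k'^{-1}x_j)\,|U_{jk}|\le(h/\gamma)|U_{jk}| .
\]
Off $\G'$ the difference is at most $2L/\gamma$, and $Lh^3\le h$. Now
\eqref{eq:cov} follows from \eqref{eq:bad} and \eqref{eq:abs}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
For $d=(d_{jb})\in\reals^{2J}$, define
\[
F_{jk}(d)=\sum_{b=0}^1\lambda_b\,\E_b[(Z_j-\theta_b)U_{jk}].
\]
These functions are polynomials in $d$.

\emph{Step 1: a zero of $F$ with $Q(\G)>0$ gives an unbiased design.} We have
$Z_{jk}-t_{bk}=\pm(Z_j-\theta_b)$, with a sign that depends only on $k$. So if
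$F(d)=0$, then
\[
\E_Q[Z_{jk}U_{jk}]=\sum_b\lambda_bt_{bk}\,\E_b[U_{jk}]=x_j^\top\alpha_k,\qquad
\alpha_k=\sum_b\lambda_bt_{bk}\,\E_b[1_\G A_k^{-1}\xb].
\]
Multiply by $w_jx_j$ and sum over $j$. On the left,
$\sum_jw_jx_jZ_{jk}U_{jk}=1_\G\,\xb$. On the right, \eqref{eq:standard} gives
$\alpha_k$. Hence $\alpha_k=Q(\G)\xb$ and $\E_Q[Z_{jk}U_{jk}]=Q(\G)$. Dividing by
$Q(\G)$ gives \eqref{eq:unb}.

\emph{Step 2: linearization.} Write $d_j=(d_{j0},d_{j1})^\top$ and
$F_j=(F_{j0},F_{j1})^\top$. Let $M$ be the $2\times2$ matrix with entries
$M_{kb}=\lambda_b/t_{bk}$, and put $R_j(d)=F_j(d)-Md_j$. We have
\[
\E_b[(Z_j-\theta_b)U_{jk}]=d_{jb}\,\E_b[U_{jk}]+\Cov_b(Z_j,U_{jk}).
\]
So under the conditions of Lemma \ref{lem:main},
\begin{equation}\label{eq:rem}
\|R_j(d)\|_\infty\le C_1\{rL(r+h)+h+hL(r+h)\}.
\end{equation}
The entries of $M$ are at most $1/(3\gamma)$. Since $\theta_1-\theta_0=\delta$,
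\[
|\det M|=\frac{\lambda_0\lambda_1\delta}
{\theta_0\theta_1(1-\theta_0)(1-\theta_1)}\ge\theta(1-\theta)\delta .
\]
Thus $\|M^{-1}u\|_\infty\le(C_2/\delta)\|u\|_\infty$ for all $u$. The constants
$C_1$ and $C_2$ depend only on $\theta$.

\emph{Step 3: a fixed point.} Put $C_\theta=\max(1,3C_1C_2)$ and
$r=C_\theta h/\delta$, so that $r\ge h$. Choose
\[
c_\theta\le\min\{1/(2C_\theta^2),\ \gamma/(2C_\theta)\},
\]
and small enough that $h\le c_\theta$ makes the bound in \eqref{eq:bad} at most
$1/2$. Condition \eqref{eq:cond} says that $Lh\le c_\theta\delta^2$. It gives
$Lh\le\gamma/2$ and $r\le Lr\le C_\theta c_\theta\delta\le\gamma$, so Lemma
\ref{lem:main} applies on the cube $[-r,r]^{2J}$. It also gives
\[
L(r+h)\le2C_\theta c_\theta\delta\le1,\qquad
rL(r+h)\le2C_\theta^2c_\theta h\le h .
\]
By \eqref{eq:rem}, $\|M^{-1}R_j(d)\|_\infty\le3C_1C_2h/\delta\le r$ for every
$j$. The continuous map $d\mapsto(-M^{-1}R_j(d))_{j=1}^J$ therefore sends the
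cube into itself. By Brouwer's theorem it has a fixed point. At that point
$F(d)=0$, all $\pi_{jb}$ lie in $[2\gamma,1-2\gamma]$, and $Q(\G)\ge1/2$. Step 1
completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iv}]
By unbiasedness and monotonicity, $n\E[\widehat\tau_D]$ is the number of
compliers. By unbiasedness and the exclusion restriction, $n\E[\widehat\tau_Y]$
is the sum of their treatment effects.
\end{proof}

\subsection{Proof of Proposition \ref{prop:eff}}

With $\delta=Lw_*^{1/4}$ we have $h=\delta^2w_*^{1/2}$, $Lh\le\delta^4$ and
$w_*\le\delta^4$. So Propositions \ref{prop:coin} and \ref{prop:reg} apply when
$\delta$ is small. By \eqref{eq:coinclose} or Proposition \ref{prop:reg}, both
designs start from a mixture $Q$ of the form used above, with
\[
|d_{jb}|\le r=Ch/\delta=C\delta w_*^{1/2}.
\]
Lemma \ref{lem:main} therefore applies as well. Put
$\varepsilon=\delta w_*^{1/2}$, so that $r\le C\varepsilon$ and
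$h\le\varepsilon$. The lemma gives $Q(\G^c)\le C\varepsilon^2$.

Regard $Q$ as the joint distribution of $(B,\mathbf Z)$. The accepted draw has
density $D=a/\E_Q[a]$ with respect to $Q$, where $a=4W(1-W)$ for the common coin
design and $a=1_\G$ for the regression design. We claim that
\begin{equation}\label{eq:dens}
D\le C,\qquad \E_Q[(D-1)^2]\le C\delta^2 .
\end{equation}
For $a=1_\G$, this follows from the bound on $Q(\G^c)$. For $a=4W(1-W)$, it
follows from $\E_Q[a]=4\theta(1-\theta)(1-\kappa)$,
$|a-4\theta(1-\theta)|\le4|W-\theta|$ and
$\E_Q[(W-\theta)^2]\le\kappa\le2\delta^2$.

Define
\[
\ell=\sum_j(Z_j-\pi_{jB})w_jg_j,\qquad
G_k=\sum_j(Z_j-\theta_B)w_jx_je_{jk},\qquad
S=\sum_j(Z_j-\theta_B)w_jx_j .
\]
We have $\sum_jw_jx_je_{jk}=0$ and $\tau=\xb^\top(\beta_1-\beta_0)$. Also,
$(A_k-t_{Bk}I)\xb=(2k-1)S$. Hence
\begin{equation}\label{eq:decomp}
\widehat\tau-\tau=\sum_{k=0}^1\xb^\top A_k^{-1}G_k
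=\sum_{k=0}^1\frac{\xb^\top G_k}{t_{Bk}}
-\sum_{k=0}^1(2k-1)\frac{S^\top A_k^{-1}G_k}{t_{Bk}} .
\end{equation}

Consider the first sum on the right. Given $B=b$, the variable $\xb^\top G_k$
differs from $\sum_j(Z_j-\pi_{jb})w_je_{jk}$ by at most $rs$, and the latter has
second moment at most $w_*s^2$. Moreover, $1/t_{b1}$ and $1/t_{b0}$ are within
$C\delta$ of $1/\theta$ and $1/(1-\theta)$. So the first sum is within
$C\varepsilon s$ of $\ell$ in $L^2(Q)$.

For the second sum we use an elementary bound. If $\xi_j$ are independent with
mean zero and $|\xi_j|\le1$, and $u_j$ are fixed vectors, then expanding the
fourth power gives
\begin{equation}\label{eq:fourth}
\E\Big|\sum_j\xi_ju_j\Big|^4\le3\Big(\sum_j|u_j|^2\Big)^2 .
\end{equation}
By \eqref{eq:standard} and Bessel's inequality, $|\E_b[S]|\le r$ and
$|\E_b[G_k]|\le rs$. By \eqref{eq:fourth}, the $L^4(Q_b)$ norms of $|S|$ and
$|G_k|$ are then at most $C(r+h^{1/2})$ and $C(r+h^{1/2})s$. On $\G$ we have
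$\|A_k^{-1}\|\le1/\gamma$. So the second sum, restricted to $\G$, has $L^2(Q)$
norm at most $C(r^2+h)s\le C\varepsilon s$.

The event $\G^c$ matters only for the common coin design. There the
Cauchy--Schwarz inequality gives
\[
W(1-W)(\widehat\tau-\tau)^2\le
\frac{2(\sum_jZ_{j1}w_je_{j1})^2}{W}+\frac{2(\sum_jZ_{j0}w_je_{j0})^2}{1-W}
\le2s^2 .
\]
We also have $|\ell|\le Cs$ and $Q(\G^c)\le C\varepsilon^2$. Combining these
bounds with $D\le C$, we obtain under either design
\begin{equation}\label{eq:approx}
\E[(\widehat\tau-\tau-\ell)^2]\le C\varepsilon^2s^2 .
\end{equation}

It remains to study $\ell$. Since $|\pi_{jb}-\theta|\le C\delta$, we have
$|\E_b[\ell^2]-\sigma^2|\le C\delta\sigma^2$. By \eqref{eq:fourth},
$\E_Q[\ell^4]\le C\sigma^4$. The Cauchy--Schwarz inequality and \eqref{eq:dens}
then give $|\E[\ell^2]-\sigma^2|\le C\delta\sigma^2$ under the design. Now
$\sigma\le Cw_*^{1/2}s$, and $\Var(\widehat\tau)=\E[(\widehat\tau-\tau)^2]$ by
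unbiasedness. The variance bound follows from \eqref{eq:approx} and the triangle
inequality.

Along the stated sequence, $\varepsilon s/\sigma\to0$. This gives
$\Var(\widehat\tau)/\sigma^2\to1$, and it also forces $\delta\to0$. Under each
$Q_b$, the variable $\ell/\sigma$ is a sum of independent centered terms that
tend to zero uniformly, and its variance tends to one. It is asymptotically
standard Normal by Lindeberg's theorem. By \eqref{eq:dens}, the total variation
distance between $Q$ and the accepted draw tends to zero, so the same limit holds
under the design. Finally, \eqref{eq:approx} shows that
$(\widehat\tau-\tau-\ell)/\sigma\to0$ in probability. \qed

\begin{thebibliography}{99}

\bibitem[Angrist et~al.(1996)]{angrist1996}
Angrist, J.~D., Imbens, G.~W., and Rubin, D.~B. (1996), ``Identification of
causal effects using instrumental variables,'' \textit{Journal of the American
Statistical Association}, 91, 444--455.

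\bibitem[Brewer(1963)]{brewer1963}
Brewer, K.~R.~W. (1963), ``A model of systematic sampling with unequal
probabilities,'' \textit{Australian Journal of Statistics}, 5, 5--13.

\bibitem[Chang et~al.(2024)]{chang2024}
Chang, H., Middleton, J.~A., and Aronow, P.~M. (2024), ``Exact bias correction
for linear adjustment of randomized controlled trials,'' \textit{Econometrica},
92, 1503--1519.

\bibitem[Derezi\'nski and Warmuth(2018)]{derezinski2018}
Derezi\'nski, M. and Warmuth, M.~K. (2018), ``Reverse iterative volume sampling
for linear regression,'' \textit{Journal of Machine Learning Research}, 19(23),
1--39.

\bibitem[Freedman(2008)]{freedman2008}
Freedman, D.~A. (2008), ``On regression adjustments to experimental data,''
\textit{Advances in Applied Mathematics}, 40, 180--193.

\bibitem[Imai et~al.(2009)]{imai2009}
Imai, K., King, G., and Nall, C. (2009), ``The essential role of pair matching in
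cluster-randomized experiments, with application to the Mexican universal health
insurance evaluation,'' \textit{Statistical Science}, 24, 29--53.

\bibitem[Kang and Keele(2018)]{kang2018}
Kang, H. and Keele, L. (2018), ``Instrumental variables estimation in cluster
randomized trials with noncompliance: A study of a biometric smartcard payment
system in India,'' arXiv:1805.03744.

\bibitem[Lahiri(1951)]{lahiri1951}
Lahiri, D.~B. (1951), ``A method of sample selection providing unbiased ratio
estimates,'' \textit{Bulletin of the International Statistical Institute}, 33,
133--140.

\bibitem[Lei and Ding(2021)]{lei2021}
Lei, L. and Ding, P. (2021), ``Regression adjustment in completely randomized
experiments with a diverging number of covariates,'' \textit{Biometrika}, 108,
815--828.

\bibitem[Lin(2013)]{lin2013}
Lin, W. (2013), ``Agnostic notes on regression adjustments to experimental data:
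Reexamining Freedman's critique,'' \textit{Annals of Applied Statistics}, 7,
295--318.

\bibitem[Lunn and Davies(1998)]{lunn1998}
Lunn, A.~D. and Davies, S.~J. (1998), ``A note on generating correlated binary
variables,'' \textit{Biometrika}, 85, 487--490.

\bibitem[Middleton(2008)]{middleton2008}
Middleton, J.~A. (2008), ``Bias of the regression estimator for experiments using
clustered random assignment,'' \textit{Statistics \& Probability Letters}, 78,
2654--2659.

\bibitem[Middleton and Aronow(2015)]{middleton2015}
Middleton, J.~A. and Aronow, P.~M. (2015), ``Unbiased estimation of the average
treatment effect in cluster-randomized experiments,'' \textit{Statistics,
Politics and Policy}, 6, 39--75.

\bibitem[Midzuno(1952)]{midzuno1952}
Midzuno, H. (1952), ``On the sampling system with probability proportionate to
sum of sizes,'' \textit{Annals of the Institute of Statistical Mathematics}, 3,
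99--107.

\bibitem[Morgan and Rubin(2012)]{morgan2012}
Morgan, K.~L. and Rubin, D.~B. (2012), ``Rerandomization to improve covariate
balance in experiments,'' \textit{Annals of Statistics}, 40, 1263--1282.

\bibitem[Neyman(1923)]{neyman1923}
Neyman, J. (1923), ``On the application of probability theory to agricultural
experiments,'' translated in \textit{Statistical Science} (1990), 5, 465--472.

\bibitem[Rubin(1974)]{rubin1974}
Rubin, D.~B. (1974), ``Estimating causal effects of treatments in randomized and
nonrandomized studies,'' \textit{Journal of Educational Psychology}, 66,
688--701.

\bibitem[Singh and Srivastava(1980)]{singh1980}
Singh, P. and Srivastava, A.~K. (1980), ``Sampling schemes providing unbiased
regression estimators,'' \textit{Biometrika}, 67, 205--209.

\bibitem[Su and Ding(2021)]{su2021}
Su, F. and Ding, P. (2021), ``Model-assisted analyses of cluster-randomized
experiments,'' \textit{Journal of the Royal Statistical Society, Series B}, 83,
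994--1015.

\bibitem[Tropp(2012)]{tropp2012}
Tropp, J.~A. (2012), ``User-friendly tail bounds for sums of random matrices,''
\textit{Foundations of Computational Mathematics}, 12, 389--434.

\bibitem[Wu and Gagnon-Bartsch(2018)]{wu2018}
Wu, E. and Gagnon-Bartsch, J.~A. (2018), ``The LOOP estimator: Adjusting for
covariates in randomized experiments,'' \textit{Evaluation Review}, 42, 458--488.

\end{thebibliography}
\end{document}
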